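\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title[Nielsen classes of generating pairs]
{Nielsen classes of generating pairs of genus-one 2-bridge knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10, 20E08, 20F05}

\begin{abstract}
We classify, up to Nielsen equivalence, all generating pairs of the group of a genus-one hyperbolic $2$-bridge knot, without assuming that the generators are parabolic. We do the same for every $2$-bridge link whose even continued fraction has at least three entries, none of them $\pm2$. If such a link has two components, its group has exactly two Nielsen classes of generating pairs.
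\end{abstract}

\maketitle

\section{Introduction}

In \cite{Adams}, Adams showed that the group of a hyperbolic $2$-bridge link $K(r)$ has only finitely many parabolic generating pairs up to conjugacy, and that they consist of meridians. Agol \cite{Agol} announced that the upper and lower meridian pairs are the only ones. Lee and Sakuma \cite{LS} proved this for knots of genus one by small cancellation theory. Proofs for all hyperbolic $2$-bridge links were given by Aimi, Lee, Sakai and Sakuma \cite{ALSS} and by Sakai and Sakuma \cite{SS}. For Kleinian groups in general, see \cite{AOPSY} for two parabolic generators and \cite{MS} for two elliptic generators of even order.

Much less is known when the generators are arbitrary. Recall that two generating pairs of a group are {\it Nielsen equivalent} if the corresponding epimorphisms from the free group of rank $2$ differ by an automorphism of that free group. Zieschang \cite{Zieschang} determined the Nielsen classes for torus knots. Heusener and Weidmann \cite{HW} found infinitely many Nielsen classes for every hyperbolic $2$-bridge knot. As far as we know, a complete list has not been obtained for any hyperbolic $2$-bridge link.

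The purpose of this paper is to give the complete list for all the knots treated in \cite{LS}, and for a family of knots and links of arbitrarily large genus. Let
\[
r=[2m_1,\dots,2m_k]:=\cfrac{1}{2m_1+\cfrac{1}{\ddots+\cfrac{1}{2m_k}}}
\qquad (k\ge2,\ m_i\in\ZZ-\{0\}).
\]
Then $K(r)$ is a knot of genus $k/2$ if $k$ is even, and has two components if $k$ is odd. Orient $K(r)$ so that the two strands in each twist box of the standard diagram are antiparallel. Let $G$ be the link group, and let $\varphi:G\to\ZZ$ be the total linking number. We write the upper (resp., lower) meridian pair as $(a,b)$ with $\varphi(a)=\varphi(b)=1$, and we put $m=m_1$ (resp., $m=m_k$). To each of these two meridian pairs we associate the following pairs.
\begin{enumerate}
\item[(I)] $(a,b)$.
\item[(II)] $(a,g)$, where $\varphi(g)=0$ and $gag^{-1}=b$.
\item[(III)] $(a,(b^{-1}a)^d)$ and $(b,(b^{-1}a)^d)$, where $d$ divides $m$ and $1<d<|m|$.
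\end{enumerate}
Type (I) consists of the parabolic generating pairs. Type (II) exists only for knots. There $g$ is determined up to a power of the longitude, and these are the pairs of Heusener and Weidmann. We have not found type (III) in the literature.

\begin{theorem}\label{thm:one}
Let $K(r)$ be a genus-one hyperbolic $2$-bridge knot, that is, $r=[2m_1,2m_2]$ with $(m_1,m_2)\ne\pm(1,-1)$. Then the pairs of types {\rm (I)}, {\rm (II)} and {\rm (III)} generate $G$, and every generating pair of $G$ is Nielsen equivalent to one of them. They are mutually inequivalent, with one exception: if $|m|=1$, then $(a,b)$ is equivalent to exactly two of the pairs of type {\rm (II)} associated with the other meridian pair.
\end{theorem}

\begin{theorem}\label{thm:two}
Let $r=[2m_1,\dots,2m_k]$, where $k\ge3$ and $|m_i|\ge2$ for all $i$.

{\rm (1)} If $k$ is even, then every generating pair of $G$ is Nielsen equivalent to exactly one pair of type {\rm (I)} or {\rm (II)}.

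{\rm (2)} If $k$ is odd, then $G$ has exactly two Nielsen classes of generating pairs, those of the upper and lower meridian pairs.
\end{theorem}

Thus every Nielsen class of these groups contains a pair one of whose members is a meridian. Theorem~\ref{thm:two}(2) also shows that the theorem of Heusener and Weidmann does not extend to links. The classification of \cite{LS} is recovered from Theorem~\ref{thm:one} in Remark~\ref{rem:LS}.

Our strategy is as follows. We split $G$ as a graph of free groups, in which each vertex group is obtained from a surface group by adjoining roots of disjoint simple loops. As in the work of Kapovich and Weidmann \cite{KW}, we may assume that one generator is elliptic and that its powers fix a fundamental segment of the axis of the other. Each vertex group acts on a second tree. The main ingredient is a study of these second actions (Section~\ref{sec:subgroups}), which shows that the pair generates a proper subgroup unless certain axes overlap in a very particular way. This method fails for the figure-eight knot, which is fibered, and there we use a descent on traces.

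We do not treat the case where $k\ge3$ and some $m_i=\pm1$. For those links the classification remains open.

\section{A splitting of the link group}

Draw $K(r)$ as a $4$-plat whose fourth strand is straight. The $i$-th box contains $|m_i|$ full twists of the middle one of the other three strands with the left one ($i$ odd) or the right one ($i$ even). Passing through a box conjugates the meridians of its two strands by a power of the loop around them. After conjugating all three meridians back, we may regard the middle meridian as a fixed element $t$, and the box as acting on the remaining strand. Let $s_i$ be the meridian of the outer strand of the $i$-th box, and put
\[
x_i=\begin{cases}s_i^{-1}t&\text{if $i$ is odd},\\ ts_i^{-1}&\text{if $i$ is even},\end{cases}
\qquad c_i=x_i^{n_i},\qquad n_i=(-1)^im_i .
\]
Up to mirror image, the Wirtinger relations become $s_{i+1}=c_is_{i-1}c_i^{-1}$ and $s_0=s_{k+1}=t$. The upper and lower meridian pairs are $(t,s_1)$ and $(t,s_k)$. With $x_0=x_{k+1}=1$, we obtain the following presentation of the kind used by Lin \cite{Lin}:
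\begin{equation}\label{eq:pres}
G=\left\langle t,x_1,\dots,x_k\ \middle|\
\begin{array}{ll}
tc_it^{-1}=x_{i+1}c_ix_{i-1}^{-1}&(i\text{ odd})\\
t^{-1}c_it=x_{i+1}^{-1}c_ix_{i-1}&(i\text{ even})
\end{array}\right\rangle .
\end{equation}
Here $\varphi(t)=1$ and $\varphi(x_i)=0$.

For even $k$, the substitution $t\mapsto t^{-1}$, $x_i\mapsto x_{k+1-i}^{-1}$ carries \eqref{eq:pres} to the presentation for $(n_k,\dots,n_1)$. For odd $k$, the substitution $t\mapsto t$, $x_i\mapsto x_{k+1-i}$ carries it to that for $(-n_k,\dots,-n_1)$. We call this the {\it reversal}. It interchanges the upper and lower meridian pairs. The reversal and the mirror image preserve the list (I)--(III) up to Nielsen equivalence.

Let $A$ be the free group on $c_1,\dots,c_k$. Let $V^+$ (resp., $V^-$) be the free group obtained from $A$ by adjoining the roots $x_j$ with $j$ even (resp., odd). Let $\theta^\pm$ be the automorphism of $V^\pm$ which fixes these roots and satisfies
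\[
\theta^+(c_i)=x_{i+1}c_ix_{i-1}^{-1}\quad(i\text{ odd}),\qquad
\theta^-(c_i)=x_{i+1}^{-1}c_ix_{i-1}\quad(i\text{ even}).
\]
By \eqref{eq:pres}, $G$ is the HNN extension of $V^-*_AV^+$ with relations
\begin{equation}\label{eq:hnn}
t\,\theta^-(g)\,t^{-1}=\theta^+(g)\qquad(g\in A).
\end{equation}
Let $T$ be the Bass--Serre tree \cite{Serre} of this graph of groups, whose underlying graph is a circle with two edges. The tree has vertices $o^\pm$ with stabilizers $V^\pm$, an edge $e_A=[o^-,o^+]$ with stabilizer $A$, and an edge $e_B=[o^+,to^-]$ with stabilizer $\theta^+(A)$. The translates of these edges are said to be of {\it type} $A$ and $B$. We write $U_\xi$ for the stabilizer of an object $\xi$ in a group $U$.

\begin{lemma}\label{lem:normal}
Every generating pair of $G$ is Nielsen equivalent to a pair $(f,q)$ such that $f$ is elliptic in $T$ and $\varphi(q)=1$. The class of $f$ in $H_1(\ker\varphi;\QQ)$ is not fixed by $t$; in particular it is nonzero.
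\end{lemma}

\begin{proof}
A tuple generating a non-free group which acts on a tree is Nielsen equivalent to a tuple containing an elliptic element (see \cite{Weidmann} and \cite[Section~2]{HW}). Elliptic elements lie in $\ker\varphi$, so the first assertion follows. The group $\ker\varphi$ is generated by the elements $q^ifq^{-i}$, so $f$ generates its homology as a module. Moreover, $\ker\varphi$ is the fundamental group of a line of groups in which all inclusions induce isomorphisms on rational homology. Hence $H_1(\ker\varphi;\QQ)=H_1(V^\pm;\QQ)=H_1(A;\QQ)$ has dimension $k\ge2$, which gives the second assertion.
\end{proof}

The following criterion is how we recognize proper subgroups.

\begin{lemma}\label{lem:closed}
Let $q\in G$ have translation length $2$ in $T$, with $\varphi(q)=\pm1$. For the vertices $o$ of its axis, let $U^o\le G_o$ be subgroups such that $qU^oq^{-1}=U^{qo}$, and such that $U^o\cap G_e=U^{o'}\cap G_e$ for every edge $e=[o,o']$ of the axis. If $q$ and the groups $U^o$ generate $G$, then $U^o=G_o$ for all $o$.
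\end{lemma}

\begin{proof}
A fundamental segment of the axis presents $G$ as a graph of groups with stable letter $q$. The groups $U^o$ form a graph of subgroups, and by assumption its reduced words are also reduced for $G$. By the normal form theorem, the subgroup they generate with $q$ meets $G_o$ in $U^o$.
\end{proof}

Next we realize $A$ as a surface group. Let $S$ be the orientable surface obtained by attaching $k$ bands to a disk, where the feet $i,\bar\imath$ of the bands appear in the cyclic order
\[
\bar1,\ \bar2,\ 1,\ \bar3,\ 2,\ \dots,\ \bar k,\ k-1,\ k .
\]
Put the base point on $\partial S$ between $k$ and $\bar1$, and identify $c_i$ with the loop which runs over the $i$-th band from $i$ to $\bar\imath$. Let $\gamma_i$ be the core of this band, closed up by a chord. Then $\gamma_1,\dots,\gamma_k$ is a chain of simple loops whose complement is a collar of $\partial S$. We give $S$ a hyperbolic metric in which $\partial S$ and all $\gamma_i$ are geodesic.

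The $i$-th chord separates the feet $i-1$ and $\overline{i+1}$ from the base point. So $c_i$ can be drawn to cross $\gamma_{i+1}$ inward, then $\gamma_{i-1}$ outward, and no other $\gamma_j$. Thus $\theta^+$ inserts $x_j$ or $x_j^{-1}$ wherever a loop crosses an even $\gamma_j$ inward or outward. Similarly $\theta^-$ inserts $x_j^{-1}$ or $x_j$ for odd $j$. In particular, both fix the boundary loop $\lambda$ through the base point, and so $\lambda$ commutes with $t$.

Suppose that $k$ is even. The preferred longitude commuting with $t$ fixes the axis of $t$ pointwise, so it lies in $A$. Since $\lambda$ is not a proper power in $A$, this longitude is $\lambda^{\pm1}$. The loop $g_0:=c_{k-1}c_{k-3}\cdots c_1$ can be drawn to cross the chain just once, at $\gamma_k$. Hence $tg_0t^{-1}=x_kg_0$, that is, $g_0tg_0^{-1}=s_k$. So the pairs of type (II) associated with the lower meridian pair are $(t,g_0\lambda^N)$, $N\in\ZZ$. For $k=2$ we have
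\begin{equation}\label{eq:two}
g_0=c_1,\qquad \lambda=c_1^{-1}c_2c_1c_2^{-1},\qquad c_2^{-1}tc_2=s_1=tx_1^{-1}.
\end{equation}

\begin{lemma}\label{lem:roots}
Let $d\ge2$ divide $n_1$, and let $\sigma\in\ZZ$. Then $(x_1^d,tx_1^\sigma)$ generates $G$ if and only if $k=2$ and $\sigma\equiv0$ or $-1\pmod d$.
\end{lemma}

\begin{proof}
If $k=2$, then $(c_1,t)$ generates $G$. So does $(c_1,tx_1^{-1})$, which is conjugate to $(c_1\lambda,t)$ by \eqref{eq:two}. This proves the if part.

Assume that the condition fails, and put $q=tx_1^\sigma$. Let $\eta$ be the automorphism $g\mapsto x_1^{-\sigma}\theta^-(g)x_1^\sigma$ of $V^-$, so that $q^{-1}\theta^+(g)q=\eta(g)$ for $g\in A$. Put
\[
C=\gp{c_1,c_2},\qquad U^+=\gp{c_1,x_2},\qquad U^-=\gp{x_1^d,c_2,\eta(c_2)}.
\]
Clearly $U^+\cap A=C$. Since $\theta^+$ preserves $U^+$, we also have $U^+\cap\theta^+(A)=\theta^+(C)$. The groups $U^-$ and $\eta^{-1}(U^-)$ are generated by $x_1^d$, $c_2$ and
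\[
\eta^{\varepsilon}(c_2)=x_1^{-\varepsilon\sigma}x_3^{-\varepsilon}c_2x_1^{\varepsilon(\sigma+1)},
\]
with $\varepsilon=1$ and $\varepsilon=-1$ respectively. Their Stallings graphs \cite{Stallings} are obtained from an $x_1$-cycle with vertex set $\ZZ/d\ZZ$, by attaching a $c_2$-loop at $0$ and a path labelled $x_3^{-\varepsilon}c_2$ from $-\varepsilon\sigma$ to $-\varepsilon(\sigma+1)$.

If $k=2$, this path is a single edge missing $0$, the graph is folded, and a word in $c_1,c_2$ read from $0$ never uses that edge. If $k\ge3$, the only possible fold is that of the two $c_2$-edges. The folded graph has just one $x_3$-edge, and it is not a loop. We use the lemma for $k\ge3$ only under the standing hypothesis $|n_3|\ge2$ of Theorem~\ref{thm:two}, which we assume here. Then no reduced word of $A$ uses that edge. In both cases the intersection with $A$ is $\gp{x_1^d,c_2}\cap A=C$. Thus $U^-\cap A=C$ and $U^-\cap\eta(A)=\eta(C)$. Since $x_1\notin U^-$, Lemma~\ref{lem:closed} shows that the pair does not generate $G$.
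\end{proof}

Here and in the rest of the paper, $r$ is always as in Theorem~\ref{thm:one} or Theorem~\ref{thm:two}.

\section{Pages, bindings and sheets}

Fix a sign, omit it from the notation, and let $J$ be the set of indices of the corresponding parity. Cutting $S$ along the loops $\gamma_j$ $(j\in J)$ presents $A$ as a bipartite graph of groups. It has one vertex for each complementary region, and one vertex of valence two with group $\gp{c_j}$ for each $j\in J$. Enlarging $\gp{c_j}$ to $\gp{x_j}$ gives a splitting of $V$. Let $Y_A\subset Y$ be the trees of these two splittings. We call the vertices of the first kind {\it pages} and those of the second kind {\it bindings}. Let $P$ be the page of the base point, and $Q\le A$ its stabilizer.

The tree $Y_A$ is dual to the lifts of the $\gamma_j$ $(j\in J)$ to the universal cover of $S$. So the translation length $\ell(z)$ of $z\in A$ is twice the number of crossings of its closed geodesic with these loops. Since the complement of the chain is a collar of $\partial S$, and $\gamma_k$ meets the rest of the chain only once, we have the following.

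\begin{lemma}\label{lem:surface}
Let $z\in A$ be elliptic in $Y^-$.

{\rm (1)} If $z$ is elliptic in $Y^+$, then it is conjugate to a power of a boundary loop, and so its homology class is fixed by $t$.

{\rm (2)} If $k$ is even, and $z$ crosses $\gamma_k$ once and no other even $\gamma_j$, then $z$ is conjugate in $A$ to $(g_0\lambda^N)^{\pm1}$ for some $N$. \qed
\end{lemma}

Let $\chi:V\to\ZZ^J$ be the homomorphism which kills the $x_j$ $(j\in J)$ and records the algebraic intersection numbers with the $\gamma_j$. An element $h$ moves every vertex of $Y$ by at least twice the $\ell^1$-norm of $\chi(h)$, and $\chi\circ\theta=\chi$.

By its description in terms of crossings, $\theta$ is induced by a twist of the graph of groups by $x_j^{\pm1}$ at each binding vertex. So it restricts to a conjugation on every vertex stabilizer, and it induces an automorphism of $Y$ which fixes $P$ and all edges at $P$. We call the $V$-translates of $Y_A$ and $\theta(Y_A)$ the {\it sheets} of type $A$ and $B$. They correspond to the edges of $T$ at $o^\pm$. By translation, every vertex $o$ of $T$ carries a tree $Y_o$, whose sheets we identify with the edges at $o$.

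In the rest of this section and in Section~\ref{sec:subgroups}, we assume that $|n_j|\ge2$ for all $j\in J$. For an elliptic element $f$ of infinite order acting on any tree, let $D(f)$ be the subtree of points fixed by some nontrivial power of $f$.

\begin{lemma}\label{lem:sheets}
{\rm (1)} Each page lies in exactly one sheet of each type, and these sheets contain all edges at the page. Hence an element which maps a page of a sheet $\Sigma$ into $\Sigma$ stabilizes $\Sigma$.

{\rm (2)} The pages adjacent to a binding form a cycle $\dots,\Pi_{-1},\Pi_0,\Pi_1,\dots$ of length $2|n_j|\ge4$. The sheets through the binding correspond to the pairs of consecutive pages, and their types alternate. Hence distinct sheets share at most one page, and a hyperbolic element stabilizes at most one sheet.

{\rm (3)} Let $f\in V$ be nontrivial and elliptic. Then $D(f)$ is a single page or the star of a binding fixed by $f$. A nontrivial power of $f$ stabilizes a sheet $\Sigma$ if and only if $\Sigma$ meets $D(f)$ and that power fixes $D(f)$ pointwise.
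\end{lemma}

\begin{proof}
(1) holds because $A$ and $V$ have the same page groups and edge groups. For (2), let $\Pi,\Pi'$ be the pages of $Y_A$ at a binding with stabilizer $\gp x$. The pages of $Y$ at this binding are $x^i\Pi$ and $x^i\Pi'$, with $i$ modulo $n_j$. The sheets of type $A$ join $x^i\Pi$ to $x^i\Pi'$. After inverting $x$ if necessary, those of type $B$ join $x^i\Pi$ to $x^{i+1}\Pi'$. For (3), note that the $x_j$ belong to a basis of $V$. So binding stabilizers are maximal cyclic, and those of distinct bindings intersect trivially. An elliptic element stabilizing $\Sigma$ fixes a vertex of $\Sigma$. If that vertex is a binding, the element also fixes the two edges of $\Sigma$ there, since they lie in different orbits. This gives (3).
\end{proof}

The axes of hyperbolic elements which stabilize distinct sheets share at most two edges. We say that two such elements are {\it linked} if both have translation length $2$ and their axes share the two edges at some page.

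\begin{lemma}\label{lem:rigid}
Let $z_1,z_2\in A$ move $P$ by distance $2$, and suppose that $z_1$ and $h\theta(z_2)h^{-1}$ are linked, where $h\in V$.

{\rm (1)} $z_2^{\pm1}$ is conjugate in $A$ to $cz_1$, where $c\in A$ fixes a binding of $Y_A$.

{\rm (2)} If $z_1=z_2$, then $h\in\gp{z_1}\gp{\theta(z_1)}$.
\end{lemma}

\begin{proof}
The common page is $z_1^iP=h\theta(z_2)^jP$ for some $i,j$. So $h_0:=z_1^{-i}h\theta(z_2)^j$ lies in $Q$. Since $\theta$ fixes the edges at $P$, the axes of $z_1$ and $h_0z_2h_0^{-1}$ have the same two edges at $P$. Hence $h_0z_2^{\pm1}h_0^{-1}z_1^{-1}$ fixes a binding adjacent to $P$, which proves (1). If $z_1=z_2$, then $h_0$ preserves this pair of edges. They lie in different orbits, so $h_0$ fixes two bindings and is trivial.
\end{proof}

\section{Subgroups of the vertex groups}\label{sec:subgroups}

We begin with a ping-pong argument valid in any tree (cf.\ \cite{KW}). Let $f$ be elliptic of infinite order and put $D=D(f)$. Then $\gp f$ acts freely on the edges leaving $D$. Let $w$ be hyperbolic with $D\cap wD=\emptyset$, and let $\alpha_\pm(w)$ be the first edge of the {\it bridge}, or shortest path, from $D$ to $w^{\pm1}D$. Either $D$ misses the axis of $w$, the bridge is longer than $\ell(w)$, and $\alpha_+=\alpha_-$; or $D$ meets the axis in a segment shorter than $\ell(w)$, and $\alpha_+\ne\alpha_-$. In both cases, for $j\ge1$, the bridge from $D$ to $w^{\pm j}D$ begins with $\alpha_\pm$, and its length increases with $j$.

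We call $w$ {\it adapted} if $\alpha_+$ and $\alpha_-$ are equal or lie in different $\gp f$-orbits. If $f^i\alpha_+=\alpha_-$ and $f^iw$ is hyperbolic, then $f^iw$ is adapted.

\begin{lemma}\label{lem:ping}
Let $w$ be adapted, and let $h=f^{i_0}w^{j_1}f^{i_1}\cdots w^{j_p}f^{i_p}$, where $p\ge1$ and all exponents except possibly $i_0,i_p$ are nonzero. Put $D_0=D$ and $D_\nu=f^{i_0}w^{j_1}\cdots w^{j_\nu}D$. Then $D\cap hD=\emptyset$, and the bridge from $D$ to $hD$ contains, in order, the bridges from $D_{\nu-1}$ to $D_\nu$. In particular $\gp{f,w}$ is free.
\end{lemma}

\begin{proof}
Up to translation, the two bridges at $D_\nu$ leave it along an edge $\alpha_\pm$ and an edge $f^{i_\nu}\alpha_\pm$. These edges are distinct.
\end{proof}

We now return to the action of $V$ on $Y$. In the next three lemmas, $\Sigma$ and $\Sigma'$ are sheets of different types.

\begin{lemma}\label{lem:hh}
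Let $z\in V_\Sigma$ and $z'\in V_{\Sigma'}$ be hyperbolic and not linked, and put $U=\gp{z,z'}$. Then $U_\Sigma=\gp z$ and $U_{\Sigma'}=\gp{z'}$.
\end{lemma}

\begin{proof}
The group $U$ is free of rank $2$. We claim that it acts freely on $Y$. This is standard if the axes are disjoint or their intersection is shorter than both translation lengths. Otherwise we may assume that $\ell(z)=2<\ell(z')$, that the intersection is $[\beta,z\beta]$ for a binding $\beta$, and that $z$ and $z'$ translate along it in the same direction. Number the pages at $\beta$ so that $\Pi_1$ is the midpoint of $[\beta,z\beta]$ and $\Pi_0=z^{-1}\Pi_1$. Then $\Sigma'$ contains $\Pi_1,\Pi_2$, and $z^{-1}\Sigma'$ contains $\Pi_{-1},\Pi_0$. Put $h=z^{-1}z'$. The geodesics from $\beta$ to $h\beta$, $z^{-1}\beta$, $z\beta$, $h^{-1}\beta$ begin by going to $\Pi_{-1},\Pi_0,\Pi_1,\Pi_2$, respectively. These pages are distinct, so every reduced word in $z,h$ gives a path without backtracking. This proves the claim.

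The sheets of the same type as $\Sigma$ partition the edges of $Y$. Hence these sheets and the bindings are the vertices of an incidence tree, which we call the {\it sheet tree}. By the claim, $U$ acts on it with trivial edge stabilizers. So $U_\Sigma$ is a free factor of $U$. It contains $z$ but not $z'$, and therefore equals $\gp z$. The same argument applies to $\Sigma'$.
\end{proof}

\begin{lemma}\label{lem:eh}
Let $f\ne1$ be elliptic, and suppose that $D=D(f)$ meets $\Sigma'$ but not $\Sigma$. Let $w\in V_\Sigma$ be hyperbolic, and put $U=\gp{f,w}$. Then $U_\Sigma=\gp w$ and $U_{\Sigma'}\le\gp f$.
\end{lemma}

\begin{proof}
The axis $L$ of $w$ misses $D$, so $w$ is adapted. Suppose $h\in U_\Sigma-\gp w$. We may assume that $h$ begins and ends with nontrivial powers of $f$. Lemma~\ref{lem:ping}, applied to $w^{-1}hw$, shows that the geodesic from $L$ to $hL$ meets $D$. But this geodesic lies in $\Sigma$, a contradiction.

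Suppose $h\in U_{\Sigma'}-\gp f$, written as in Lemma~\ref{lem:ping}. The bridge from $D$ to $hD$ lies in $\Sigma'$, so the bridge from $D$ to $w^{j_1}D$ lies in $f^{-i_0}\Sigma'$. The latter bridge contains a page $\Pi$ of the bridge from $D$ to $L$, and also $w^{j_1}\Pi$. Thus $w^{j_1}$ stabilizes both $f^{-i_0}\Sigma'$ and $\Sigma$, contrary to Lemma~\ref{lem:sheets}.
\end{proof}

\begin{lemma}\label{lem:three}
Let $f\ne1$ be elliptic, suppose that $D=D(f)$ meets $\Sigma$ and $\Sigma'$, and let $z$ generate the pointwise stabilizer of $D$ in $\gp f$. Let $w\in V_\Sigma$ and $w'\in V_{\Sigma'}$ satisfy $\chi(w)\ne0$, $\chi(w')\ne0$ and $D\cap wD=D\cap w'D=\emptyset$. Suppose that the following condition fails.
\begin{enumerate}
\item[$(*)$] The bridges from $D$ to $wD$ and to $w'D$ both have length $2$, and $\{\alpha_\pm(w)\}$ and $\{\alpha_\pm(w')\}$ determine the same set of $\gp f$-orbits.
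\end{enumerate}
Then $U=\gp{f,w,w'}$ satisfies $U_\Sigma=\gp{z,w}$, $U_{\Sigma'}=\gp{z,w'}$ and $U\ne V$.
\end{lemma}

\begin{proof}
Every edge leaving $D$ starts at a page. So if $f^i\alpha_+(w)=\alpha_-(w)$, then $f^i\in\gp z$ by Lemma~\ref{lem:sheets}. Hence, after multiplying by powers of $z$, we may assume that $w$ and $w'$ are adapted. They remain hyperbolic because $\chi$ is unchanged.

Consider a word $h=f^{i_0}w_1^{j_1}f^{i_1}\cdots w_p^{j_p}f^{i_p}$, where $p\ge1$, $w_\nu\in\{w,w'\}$, $j_\nu\ne0$, and $i_\nu\ne0$ whenever $w_\nu=w_{\nu+1}$. Define $D_\nu$ as in Lemma~\ref{lem:ping}, and let $B_\nu$ be the bridge from $D_{\nu-1}$ to $D_\nu$. Its ends are pages, and it lies in a translate of $\Sigma$ or $\Sigma'$ according as $w_\nu=w$ or $w'$. Join consecutive bridges by geodesics in the $D_\nu$. The resulting path backtracks only where $B_\nu$ and $B_{\nu+1}$ leave $D_\nu$ along the same edge. In that case $w_\nu\ne w_{\nu+1}$, so the two bridges lie in distinct sheets and share only this edge. Cancel all such edges.

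We check that no backtracking remains at the binding $\beta$ at the end of a cancelled edge. If neither bridge has disappeared, the path now runs through $\Pi_{-1},\beta,\Pi_1$, for a suitable numbering of the pages at $\beta$. Suppose that a bridge has disappeared, say one belonging to $w$. It has length $2$, so $\alpha_+(w)\ne\alpha_-(w)$. These edges lie in two different orbits, and both orbits occur among $\alpha_\pm(w')$. Since $(*)$ fails, all bridges belonging to $w'$ have length at least $4$. Thus both neighboring bridges survive, and the path runs through $\Pi_{-1},\beta,\Pi_2$. There are at least four pages at $\beta$, so there is no backtracking in either case.

Hence the path is the bridge from $D$ to $hD$. In particular $U$ meets the nonabelian stabilizer of a page of $D$ in a subgroup of $\gp f$, and so $U\ne V$. The path begins with $\Pi_0,\beta$ and continues to $\Pi_1$ or $\Pi_2$, where $\Pi_0,\beta,\Pi_1$ are the first vertices of $B_1$.

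Now suppose $h\in U_\Sigma$. Then the path lies in $\Sigma$. If $w_1=w'$, the pages of $\Sigma$ at $\beta$ are $\Pi_0$ and $\Pi_{-1}$, a contradiction. So $w_1=w$, and $\Pi_0$ lies in both $\Sigma$ and $f^{i_0}\Sigma$. This gives $f^{i_0}\in\gp z$. By induction on $p$ we obtain $h\in\gp{z,w}$. The same argument applies to $\Sigma'$.
\end{proof}

\section{The case where all $|m_i|\ge2$}

\begin{proposition}\label{prop:generic}
Suppose that $k\ge2$ and $|m_i|\ge2$ for all $i$. Then every generating pair of $G$ is Nielsen equivalent to a pair of type {\rm (I)} or {\rm (II)}, or, if $k=2$, of type {\rm (III)}.
\end{proposition}

\begin{proof}
Take $(f,q)$ as in Lemma~\ref{lem:normal}, and write $D_T$ for the subtree $D(f)$ of $T$.

\head{Claim 1.} {\it $D_T$ has diameter at most $2$.}

Otherwise a nontrivial power of $f$ fixes three consecutive edges. It stabilizes two sheets at each end of the middle edge, so it is elliptic in the trees at both ends. By \eqref{eq:hnn} it is conjugate to $g$ or $\theta^+(g)$, where $g\in A$ is elliptic in both $Y^+$ and $Y^-$. Then $\theta^+(g)$ is conjugate to $g$, and Lemma~\ref{lem:surface}(1) contradicts Lemma~\ref{lem:normal}. This proves Claim~1.

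\medskip
All elements $f^iq$ are hyperbolic in $T$, and $G$ is not free. So Lemma~\ref{lem:ping} gives $D_T\cap qD_T\ne\emptyset$. Since $T$ is bipartite, $q$ has translation length $2$, and $D_T$ contains two consecutive edges $e',e$ of its axis. They have different types because $\varphi(q)=1$. Their common vertex $o$ is the center of $D_T$, so $f$ fixes $o$, and $f$ is elliptic in $Y_o$. After conjugating, and inverting $q$ if necessary, we may assume that $e=e_A$ and that $e',e,qe'$ are consecutive. Let $o'$ be the other end of $e$.

By Lemma~\ref{lem:sheets}(3), $e$ and $e'$ have the same stabilizer $\gp z$ in $\gp f$. Put $z'=qzq^{-1}$. By Claim~1, each of $z,z'$ stabilizes only one sheet of $Y_{o'}$, so both are hyperbolic there. If they were not linked, Lemma~\ref{lem:hh} would show that $U^o=\gp f$ and $U^{o'}=\gp{z,z'}$ contradict Lemma~\ref{lem:closed}. Hence $z$ and $z'$ are linked.

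In particular, $z$ crosses the loops $\gamma_j$ belonging to $o'$ exactly once. If $k$ is odd, every $c_i$, and so every loop, crosses the odd $\gamma_j$ an even number of times; hence $o=o^-$. If $k$ is even, we may assume $o=o^-$ by the reversal. So $\varphi(q)=1$, and $z$ crosses just one even loop $\gamma_j$, once. Let $D$ be the subtree $D(f)$ of $Y^-$.

\head{Claim 2.} {\it If $D$ is a page, then $j=k$.}

Since $z$ and $z'$ are linked, one of the elements $y=z'^{\pm1}z^{-1}$ fixes a binding $\beta$ of $Y^+$ which lies on both axes. Put $U^+=\gp{z,z'}=\gp{z,y}$, and let $w$ generate the pointwise stabilizer of the star of $\beta$ in $\gp y$. The free group $\gp{z,w}$ stabilizes the sheet $e$. Its stabilizer of $\beta$ is cyclic and contains the basis element $w$, so it is $\gp w$. This is also the stabilizer of $e$ in $\gp y$. The action on the sheet tree therefore gives $U^+=\gp{z,w}*_{\gp w}\gp y$ and $U^+\cap G_e=\gp{z,w}$. In the same way $U^+\cap G_{qe'}=\gp{z',w}$.

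Put $w'=q^{-1}wq\in G_{e'}$. Then $w$ and $w'$ are conjugate in $V^-$ to nontrivial powers of $c_j$ and $\theta^-(c_j)$. If $j<k$, the loop $c_j$ crosses both $\gamma_{j-1}$ and $\gamma_{j+1}$. So $\chi^-(w)$ and $\chi^-(w')$ have norm at least $2$, and $w,w'$ move $D$ by at least $4$. By Lemma~\ref{lem:three}, the groups $U^-=\gp{f,w,w'}$ and $U^+$ then contradict Lemma~\ref{lem:closed}. This proves Claim~2.

\medskip
After conjugating by an element of $A$, and inverting $f$ and $z$ if necessary, we are in one of the following cases.

\head{Case 1:} $D$ is a page. Then $k$ is even, and $f=z=g_0\lambda^N$ by Claim~2 and Lemma~\ref{lem:surface}(2). So $D$ is the base page and $e'=t^{-1}e_B$. We put $\sigma=0$.

\head{Case 2:} $D$ is the star of a binding. Then $f=x_i^d$ with $i$ odd and $d\ge1$, and $z$ is a power of $c_i$. As $z$ crosses the even loops only once, we have $z=c_i$, $d\mid n_i$ and $i\in\{1,k\}$. By the reversal we may assume $i=1$. Then $e'=x_1^{-\sigma}t^{-1}e_B$ for some $\sigma$.

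\medskip
In both cases $qe'$ is an edge of type $B$ at $o^+$, so $q=htx_1^\sigma$ with $h\in V^+$. Since $\theta^-(z)=z$, we have $z'=h\theta^+(z)h^{-1}$. Lemma~\ref{lem:rigid}(2) gives $q\in\gp z\,tx_1^\sigma\gp z$. Hence $(f,q)$ is equivalent to $(f,tx_1^\sigma)$.

In Case~1 this pair is of type (II). In Case~2 it is equivalent to $(t,s_1)$ if $d=1$. If $d\ge2$, Lemma~\ref{lem:roots} shows that $k=2$ and that the pair is equivalent to $(x_1^d,t)$ or $(x_1^d,s_1)$. This is of type (III) if $d<|n_1|$, and is equivalent to a pair of type (II) by \eqref{eq:two} if $d=|n_1|$.
\end{proof}

\section{Twist knots}

\begin{proposition}\label{prop:twist}
Suppose that $k=2$ and exactly one of $|m_1|,|m_2|$ is $1$. Then every generating pair of $G$ is Nielsen equivalent to a pair of type {\rm (I)}, {\rm (II)} or {\rm (III)}.
\end{proposition}

\begin{proof}
By the reversal and the mirror image, we may assume that $n_2=1$ and that $n:=n_1$ satisfies $|n|\ge2$. Put $x=x_1$, $u=c_1=x^n$ and $v=c_2=x_2$. Then
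\begin{equation}\label{eq:twist}
tut^{-1}=vu,\qquad t^{-1}vt=vx,\qquad t^{-1}ut=x^{-1}v^{-1}u .
\end{equation}
The symbols $V,Y,P,Q,\chi$ refer to the sign $-$. Thus $\chi$ is the exponent sum of $v$, and $Q=\gp{u,vuv^{-1}}$ is free on $u,\lambda$.

Since $V^+=A$, the translates of $o^+$ have valence two. In this proof we erase these vertices, so that $e:=e_A$ joins $o:=o^-$ to $to$. The splittings of $A=G_e$ coming from $Y_o$ and $Y_{to}$ are dual to $\gamma_1$ and to the simple geodesic $\gamma_1'$ representing $vu$. These loops meet once, and their complement is a collar of $\partial S$.

Take $(f,q)$ as in Lemma~\ref{lem:normal}. As in the previous proof, $D_T$ has diameter at most $2$ and meets $qD_T$. The translation length of $q$ is now odd, so it is $1$, and $D_T$ contains one or two edges of the axis of $q$.

\head{Case 1:} $D_T$ contains just one edge of the axis. We may assume that it is $e$.

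Suppose that $D_T\ne e$. Then the center $o'$ of $D_T$ is an end of $e$, and $f$ is elliptic in $Y_{o'}$. Let $q^\varepsilon e$ be the other edge of the axis at $o'$, where $\varepsilon=\pm1$, and let $z$ generate $\gp f\cap G_e$. No nontrivial power of $f$ stabilizes the sheet $q^\varepsilon e$. The element $w=q^\varepsilon zq^{-\varepsilon}$ stabilizes no other sheet of $Y_{o'}$, so it is hyperbolic there. By Lemma~\ref{lem:eh}, the group $\gp{f,w}$ contradicts Lemma~\ref{lem:closed}.

Thus $D_T=e$ and $f\in A$. Write $q=th^{-1}$ with $h\in V$, and put $f_2=(\theta^+)^{-1}(f)$. The elements $f$ and $q^{-1}fq=h\theta^-(f_2)h^{-1}$ are hyperbolic in $Y$. By Lemmas~\ref{lem:hh} and \ref{lem:closed} they are linked. After inverting $f$ if necessary, the homology classes of $f$ and $f_2$ are $v+iu$ and $(1-i)v+iu$. Both elements have conjugates in $A$ which move $P$ by $2$. So Lemma~\ref{lem:rigid}(1) shows that either $i=2$, or $i=0$ and $f_2$ is conjugate to $f$ in $A$.

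If $i=2$, the class of $f$ in $H_1(\ker\varphi;\ZZ)$ is $(t+1)u$. But $f$ generates this module, and its quotient by $t+1$ is the homology of the double branched covering, of order $|4n-1|>1$. Hence $i=0$, and the conjugacy class of $f$ is fixed by the automorphism $u\mapsto vu$, $v\mapsto v$ of $A$. The letters $u$ and $u^{-1}$ must then alternate in the cyclic word $f$, since otherwise its length would be unbounded under iteration. So $f$ can be freely homotoped off $\gamma_2$. It crosses $\gamma_1$ once, so we may assume $f=v\lambda^N$, as in Lemma~\ref{lem:surface}(2). Now $f_2=f$, and Lemma~\ref{lem:rigid}(2) gives $q\in\gp f\,t\gp f$. By \eqref{eq:two}, the pair $(v\lambda^N,t)$ is equivalent to a pair of type (II).

\head{Case 2:} $D_T$ contains two edges of the axis. We may assume that they are $e$ and $e'=q^{-1}e$.

Then $f$ lies in $V$ and is elliptic in $Y$; let $D=D(f)\subset Y$. Put $\hat f=f$ if $D$ is a page. If $D$ is the star of a binding $\beta$, let $\hat f$ generate the stabilizer of $\beta$. Then $(\hat f,q)$ also generates $G$. Let $z$ generate the pointwise stabilizer of $D$ in $\gp{\hat f}$, and put
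\[
w=qzq^{-1}\in G_e,\qquad w'=q^{-1}zq\in G_{e'}.
\]
The class of $z$ is a nonzero multiple of $u$, so $\chi(w)\ne0$ and $\chi(w')\ne0$ by \eqref{eq:twist}. Also $q\gp{z,w'}q^{-1}=\gp{z,w}$. Hence Lemmas~\ref{lem:three} and \ref{lem:closed} show that $(*)$ holds whenever $D$ misses $wD$ and $w'D$.

\head{Claim.} {\it After replacing $q$ with some $q\hat f^i$, there is a page $\Pi$ of $D$, lying in both sheets $e$ and $e'$, which is moved by distance $2$ by each of $w$ and $w'$.}

If $D$ is a page, this follows from $(*)$. Let $D$ be the star of $\beta$. Then $z$ is conjugate to $u^{\pm1}$ in both $G_e$ and $G_{e'}$, so $\ell(w)=\ell(w')=2$ by \eqref{eq:twist}. The axis of $w$ contains $\beta$ if and only if the geodesic axes of $z$ and $w$ cross in the universal cover of the surface belonging to $e$. Since $q$ conjugates $(w',z)$ to $(z,w)$, this happens if and only if the axis of $w'$ contains $\beta$.

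Replacing $q$ with $q\hat f^i$ keeps $w$, and moves $e'$ and the axis of $w'$ by $\hat f^{-i}$. If both axes contain $\beta$, choose $i$ so that the sheets $e$ and $e'$ share a page at $\beta$. If neither does, then $D$ misses $wD$ and $w'D$. The edges $\alpha_\pm(w)$ start at the page of $D$ nearest to the axis of $w$, and similarly for $w'$. By $(*)$ these pages lie on the respective axes, and we can choose $i$ so that they coincide. This proves the claim.

\medskip
In the universal cover of $S$, the page $\Pi$ is a complementary region of the lifts of $\gamma_1$, and the page $q\Pi$ of $Y_{to}$ is a complementary region of the lifts of $\gamma_1'$. The geodesic axis of $w$ passes through the first region and lies in the closure of the second. So the two regions meet. Since $S-(\gamma_1\cup\gamma_1')$ is connected, we may conjugate by an element of $A$ so that $\Pi=P$ and $q\Pi=tP$. Then $z\in Q$, and $q=th$ with $h\in Q$.

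Let $g\in Q$ be a reduced word in $u,\lambda$ containing $p$ letters $u^{\pm1}$. Then $t^{\pm1}gt^{\mp1}$ moves $P$ by $2p$. Indeed, $t^{\pm1}ut^{\mp1}$ is hyperbolic and moves $P$ by $2$, while nontrivial powers of $\lambda$ fix $P$ and no edge. By the claim, each of $z$ and $hzh^{-1}$ therefore contains $u^{\pm1}$ exactly once. Being conjugate in $Q$, they are conjugate by a power $\lambda^N$. Hence $q\in t\lambda^N\gp z$.

It follows that $\hat f$ and $t\lambda^N$ generate $G$. So the fundamental group of the $1/N$-surgery on $K(r)$ is cyclic and perfect, and hence trivial. Twist knots have Property~P \cite{BM}, that is, no nontrivial surgery on them is simply connected. Therefore $N=0$.

After conjugating by a power of $\lambda$, we have $z=(u\lambda^M)^{\pm1}$ for some $M$, and the original element $q$ lies in $t\gp{\hat f}$. If $D$ is a page, then $f=z$ and the pair is equivalent to one of type (II). Otherwise $u\lambda^M$ is conjugate in $Q$ to a power of $u$ or of $u\lambda=vuv^{-1}$. So $M=0$ or $1$, and $\hat f^{\pm1}=x$ or $vxv^{-1}$. By \eqref{eq:two}, $(f,q)$ is then equivalent to $(x^d,tx^\sigma)$ for some $d\ge1$ and $\sigma\in\ZZ$. If $d\mid n$, we conclude as in Proposition~\ref{prop:generic}.

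Suppose finally that $(f,q)=(x^d,tx^\sigma)$ with $d\nmid n$. Define $z,w,w'$ as before, but with $f$ in place of $\hat f$. Then for some $\delta\ge2$,
\[
z=u^\delta,\qquad w=(vu)^\delta,\qquad w'=x^{-\sigma}(x^{-1}v^{-1}u)^\delta x^\sigma .
\]
Both axes contain the binding $\beta$ fixed by $x$, so the two bridges in $(*)$ have length $2\delta-2$. As before $(*)$ must hold, so $\delta=2$ and $d\mid2n$. The edges $\alpha_\pm(w)$ lead to the bindings $v\beta$ and $x^{-n}v^{-1}\beta$. The edges $\alpha_\mp(w')$ lead to $x^{-\sigma-n}v\beta$ and $x^{-\sigma-1}v^{-1}\beta$. The bindings $x^iv^{\pm1}\beta$ are all distinct, so $(*)$ gives $\sigma+n\equiv0$ and $\sigma+1\equiv n\pmod d$. Thus $2n\equiv1\pmod d$, and so $d=1$, a contradiction.
\end{proof}

\section{The figure-eight knot}

Put $\zeta=e^{\pi i/3}$. By Riley \cite{Riley}, the figure-eight knot group is identified with the subgroup of $\mathrm{SL}(2,\ZZ[\zeta])$ generated by the meridians
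\[
a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\ \zeta&1\end{pmatrix},
\]
and the stabilizer of $\infty$ acts by the translations in $\ZZ+2\sqrt{-3}\,\ZZ$. The descent below is of the kind used for Markoff triples (cf.\ \cite{Bowditch}). For arithmetic uses of the trace of the commutator of a generating pair, see \cite{Callahan}.

\begin{proposition}\label{prop:eight}
Every generating pair of the figure-eight knot group is Nielsen equivalent to a pair of type {\rm (II)}.
\end{proposition}

\begin{proof}
For a generating pair $(f,g)$, put $X=\tr f$, $Y=\tr g$, $Z=\tr fg$ and
\begin{equation}\label{eq:markoff}
\kappa=\tr[f,g]-2=X^2+Y^2+Z^2-XYZ-4 .
\end{equation}
Then $\kappa$ is a unit of $\ZZ[\zeta]$. Otherwise $G$ would be reducible modulo some prime, over the algebraic closure, whereas $\tr[a,b]-2=\zeta^2$. Modulo $2$, $G$ maps onto a dihedral group of order $10$. Its reflections have trace $0$, and its nontrivial rotations have trace $\zeta^{\pm1}$. So two of $X,Y,Z$ are divisible by $2$, and the third is congruent to $\zeta^{\pm1}$.

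\head{Claim.} {\it Some pair equivalent to $(f,g)$ has a parabolic member.}

Suppose not. Then all members of these pairs are loxodromic. Choose $(f,g)$ in its class with $|X|$ minimal. We have $|X^2-4|\ge2\sqrt3$. Indeed, if one of $|X\pm2|$ is $1$, the other is at least $\sqrt{13}$; otherwise both are at least $\sqrt3$ and one is at least $2$.

Diagonalize $f$, with eigenvalues $\Lambda^{\pm1}$ and $|\Lambda|>1$, and let $\xi,\xi'$ be the diagonal entries of $g$. Then $\kappa=(1-\xi\xi')(X^2-4)$, so $0<|\xi\xi'|<1.3$. Replacing $g$ with some $f^ig$, we may assume $|\Lambda|^{-1}\le|\xi/\xi'|\le|\Lambda|$. Hence
\[
|X|^2\le|Y|^2\le|\xi\xi'|\,(2+|\Lambda|+|\Lambda|^{-1})<1.3\,\bigl(2+\sqrt{|X|^2+4}\,\bigr).
\]
This gives $|X|^2<7$. Since $5$ and $6$ are not norms, we get $|X|^2\le4$, and then $|Y|^2\le4$.

Equation \eqref{eq:markoff} and the conditions above are preserved by interchanging $X$ and $Y$, by changing two signs, and by complex conjugation. So we may assume that $Y=2\zeta$ and that $X$ is $\zeta^{\pm1}$, $1+\zeta^{\pm1}$ or $2\zeta^{\pm1}$. Then \eqref{eq:markoff} reads
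\[
(Z-\zeta X)^2=\Delta,\qquad\text{where }\Delta=(X^2-4)(\zeta^2-1)+\kappa,
\]
and its two roots $Z$ are $\tr fg^{\pm1}$.

If $X=2\zeta^{\pm1}$, then $\Delta=12\epsilon+\kappa$ for a unit $\epsilon$. So $\Delta$ has norm $133$ or $157$, or is $11$ or $13$ times a unit. None of these is a square. In the other cases $Z$ is divisible by $2$, so $\kappa\equiv X^2\pmod4$. This determines $\kappa$, and we obtain the following table.
\[
\begin{array}{c|c|l|l}
X&\kappa&\Delta&\text{consequence}\\ \hline
\zeta&\zeta^2&8-5\zeta=(3-\zeta)^2&Z=2\text{ is a root}\\
1+\zeta&-\zeta&5-8\zeta=(3-2\zeta)^2&Z=2\text{ is a root}\\
\zeta^{-1}&\zeta^{-2}&9-4\zeta&\text{norm $61$, not a square}\\
1+\zeta^{-1}&-\zeta^{-1}&4+3\zeta&\text{norm $37$, not a square}
\end{array}
\]
Thus one of $fg^{\pm1}$ is parabolic, a contradiction. This proves the claim.

\medskip
We may now assume that $f$ is a translation by $\tau\in\ZZ+2\sqrt{-3}\,\ZZ$. Then $\kappa=\tau^2c^2$, where $c$ is the lower left entry of $g$. So $\tau$ and $c$ are units, and we may assume $f=a$ and $\varphi(g)=0$. A translation conjugates the pair $(a,gag^{-1})$ to $\bigl(a,\left(\begin{smallmatrix}1&0\\-c^2&1\end{smallmatrix}\right)\bigr)$. Here $-c^2\ne-1$ because $G$ is torsion-free, so $-c^2=\zeta^{\pm1}$. Hence $\gp{a,gag^{-1}}$ has the same covolume as $G$, and equals $G$. By Adams \cite[Corollary~4.6]{Adams}, a parabolic generating pair of the figure-eight knot group is conjugate, up to order and inversion, to the upper or lower meridian pair. Therefore $(a,g)$ is equivalent to a pair of type (II).
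\end{proof}

\section{Proof of Theorems~\ref{thm:one} and \ref{thm:two}}

Pairs of types (I) and (II) clearly generate $G$, and for $k=2$ those of type (III) do so by Lemma~\ref{lem:roots}. The lists are complete by Propositions~\ref{prop:generic}, \ref{prop:twist} and \ref{prop:eight}. It remains to find the equivalences among the listed pairs.

By Nielsen's theorem, a primitive element of the free group of rank $2$ is determined up to conjugacy by its homology class (see \cite[Sections~1 and 2]{HW}). So if generating pairs $(f,q)$ and $(f',q')$ are equivalent, with $\varphi(f)=\varphi(f')=0$ and $\varphi(q)=\varphi(q')=1$, then
\begin{equation}\label{eq:nielsen}
f'=hf^{\pm1}h^{-1},\qquad q'=hqf^ih^{-1}\qquad\text{for some $h\in G$ and $i\in\ZZ$.}
\end{equation}
Write the listed pairs in this form. For even $k$, their first members lie in the set $F^-\subset V^-$ consisting of the relevant elements $x_1^d$ and $g_0\lambda^N$, or in the set $F^+\subset V^+$ which corresponds to it under the reversal. For odd $k$, we put $F^-=\{x_1,x_k\}$ and $F^+=\emptyset$.

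\head{Claim.} {\it If $f,f'\in F^-\cup F^+$ and $f'=hf^{\pm1}h^{-1}$, then $f$ and $f'$ lie in the same set $F^\varepsilon$, and $h\in V^\varepsilon$.}

Suppose that $K(r)$ is not the figure-eight knot. For $f\in F^\varepsilon$, the subtree $D(f)$ of $T$ is bounded with center $o^\varepsilon$. This follows from the diameter bounds above, as $f$ fixes $o^\varepsilon$ and a power of it fixes two edges there. (For a twist knot with $n_2=1$ and $f\in F^+$, note also that $f$ and $t^{-1}ft$ are hyperbolic in $Y^-$, by \eqref{eq:twist}.) Since $h$ maps center to center, the claim follows.

For the figure-eight knot, take $(n_1,n_2)=(-1,1)$. Then $V^\pm=A=\ker\varphi$. The elements of $F^-$ and $F^+$ have classes $\pm c_1$ and $\pm c_2$, and $t$ acts on $H_1(A)$ by $c_1\mapsto c_1+c_2$, $c_2\mapsto c_1+2c_2$. This map has no nonzero periodic vector. It preserves the form $\det(\xi,t\xi)$, which is $1$ on $c_1$ and $-1$ on $c_2$. Hence the claim holds in this case too.

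\medskip
If $k$ is odd, then $x_1$ and $x_k^{\pm1}$ are not conjugate in $V^-$, and Theorem~\ref{thm:two}(2) follows.

Let $k$ be even. By the reversal it suffices to consider $F^-$. If $k\ge4$, then $g_0\lambda^N$ fixes no binding of $Y^-$, because its class is not a multiple of any $c_i$. If $k=2$, it fixes a binding only for $N=0,1$, because the edge stabilizers at $P$ are conjugate in $Q$ to $\gp{c_1}$ and $\gp{c_1\lambda}$. If $f=g_0\lambda^N$ fixes no binding, then it fixes only $P$. The same then holds for $f'$, so $f'=g_0\lambda^{N'}$ and $h\in Q$. The elements $g_0$ and $\lambda$ belong to a basis of $Q$, formed by $\lambda$ and loops dual to the arcs of the even $\gamma_j$. Hence $N=N'$. This proves Theorem~\ref{thm:two}(1).

For $k=2$, the remaining pairs are, by \eqref{eq:two}, the pairs $(x_1^d,t)$ and $(x_1^d,tx_1^{-1})$ with $d\ge1$ and $d\mid n_1$. By the claim, $d$ is an invariant of the Nielsen class. Suppose that $d\ge2$ and that these two pairs are equivalent. In \eqref{eq:nielsen} we then have $h=x_1^j$, and $x_1^jtx_1^{di-j}=tx_1^{-1}$. If $j\ne0$, then $t$ preserves the bounded subtree $D(x_1)$ of $T$, which is impossible. If $j=0$, then $di=-1$, which is also impossible.

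For $d=1$ both pairs are equivalent to $(t,s_1)$. When $|n_1|=1$, they are also the pairs of type (II) with $N=0,1$. This is the exception in Theorem~\ref{thm:one}, whose proof is now complete. \qed

\begin{remark}\label{rem:LS}
The classification in \cite{LS} follows from Theorem~\ref{thm:one}. By \cite[Theorem~4.3]{Adams}, a parabolic generating pair consists of meridians, which we take with $\varphi=1$. By \eqref{eq:nielsen} it is conjugate to $\{qf^i,qf^{i+1}\}$ for a listed pair $(f,q)$, and we may assume $f\in F^-$. The element $f$ is loxodromic by Lemma~\ref{lem:normal}, so the function $j\mapsto\tr qf^j$ takes each nonzero value at most twice. Since $q$ is a meridian, the pair is $\{q,qf^{\pm1}\}$. For the same reason, $tx_1^j$ is a meridian only for $j=0,-1$. So if $f=x_1^d$, the pair is $\{t,s_1\}$.

It remains to see that $\mu=tf^{\pm1}$ is not a meridian when $f=c_1\lambda^N$ and $N\ne0,1$. Suppose that it is. If $|n_1|\ge2$, the axis of $\mu$ contains $t^{-1}e_B$, $e_A$, $e_B$ and $te_A$. The common stabilizer of these edges is $\gp\lambda$, and it contains the longitude commuting with $\mu$. Hence $\mu=t$, which is absurd. If $|n_1|=1$, normalize $t$ and $\lambda$ to be the translations by $1$ and $\tau\notin\mathbb R$. Then $\pm\tr\mu=\tr c_1+c(N\tau\pm1)$, where $c\ne0$ is the lower left entry of $c_1$. This equals $\pm2$ for at most two values of $N$, and $N=0,1$ are two such values.
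\end{remark}

\end{document}
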